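# A short proof of profinite non-rigidity for arithmetic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weiss Behar proved that a higher rank arithmetic group with the congruence subgroup property has non-isomorphic finite index subgroups with isomorphic profinite completions, except in types $G_2,F_4,E_8$ over $\mathbb Q$, where it has none. We give a short proof that invokes neither Margulis superrigidity nor adelic superrigidity. Both halves rest on one lemma, proved by differentiating an isomorphism at a prime $p$. The examples are told apart by the set of places at which their completions have torsion.

## 1. The theorem

Let $k$ be a number field and let $G\subset \mathrm{GL}_N$ be a connected, simply connected, absolutely almost simple $k$-group. Let $\mathcal G$ be its group of finite adelic points, with $G(k)$ embedded diagonally. A subgroup $\Gamma\le G(k)$ is *arithmetic* if it is commensurable with $G(\mathcal O_k)$.

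Write $\widehat\Gamma$ for the profinite completion of $\Gamma$ and $\overline\Gamma$ for its closure in $\mathcal G$. The kernel of $\widehat\Gamma\to\overline\Gamma$ is the *congruence kernel*. It does not depend on $\Gamma$, and $G$ has the *congruence subgroup property* if it is finite. Isomorphisms of profinite groups are understood to be continuous.

One caution about this definition is in order. The congruence kernel $C$ of $G$ is the kernel above for congruence subgroups $\Gamma$, such as $G(\mathcal O_k)$, and it is among these that it is independent of $\Gamma$. For a general arithmetic $\Gamma$, the kernel of $\widehat\Gamma\to\overline\Gamma$ is an open subgroup of $C$. We write $\widehat\Gamma=\overline\Gamma$ when this kernel is trivial.

Call $G$ *exceptional* if $k=\mathbb Q$ and $G$ has type $G_2$, $F_4$ or $E_8$.

**Theorem** (Weiss Behar [WB]). *Suppose that $\sum_{v\mid\infty}\operatorname{rank}_{k_v}G\ge2$ and that $G$ has the congruence subgroup property.*

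1. *If $G$ is not exceptional, every arithmetic subgroup $\Gamma\le G(k)$ contains arbitrarily large families of pairwise non-isomorphic finite index subgroups with isomorphic profinite completions. In particular, it contains infinitely many such pairs.*
2. *If $G$ is exceptional, arithmetic subgroups of $G(\mathbb Q)$ with isomorphic profinite completions are conjugate in $G(\mathbb Q)$, hence isomorphic.*

### Earlier work

Non-commensurable arithmetic groups with isomorphic completions were studied by Aka [Ak] and by Kammeyer and Kionke [KK1, KK2]. The theorem above concerns a single commensurability class, and the only previous proof I know is that of [WB]. All comparisons and numbering below refer to its arXiv version.

For (1), that proof uses Margulis superrigidity and the description of the automorphisms of a Weil restriction. It then gives two constructions, Methods A and C, each with its own non-isomorphism argument. For (2), it uses the adelic superrigidity theorem of [KK1], Kneser's vanishing theorem for $p$-adic Galois cohomology, the normal subgroup structure of $G(\mathbb Q_p)$, and Steinberg's classification of the abstract automorphisms of Chevalley groups.

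### What is new

The contribution is the proof. It uses none of the results listed in the preceding paragraph.

- Two short lemmas, proved in §3 from textbook $p$-adic Lie theory, supply all the rigidity needed.
- A single invariant and a single count replace the two non-isomorphism arguments. They give $2^n$ subgroups with the same completion that fall into at least $2^n/[k:\mathbb Q]!$ isomorphism classes.

The remaining arithmetic inputs are also used in [WB]. They are strong approximation, the existence of split primes, and the triviality of the congruence kernel in the exceptional case.

Several ideas are borrowed. That the congruence subgroup property yields rigidity through $p$-adic Lie theory goes back to Bass, Milnor and Serre [BMS, §16]; see also [Ra, §7] and [Ak]. Our lemmas are a short form of that idea, tailored to isomorphisms. The two exchanges in §4 come from Methods A and C of [WB], and the closing use of strong approximation in §5 is also from [WB].

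## 2. Notation and standard facts

Put $d=[k:\mathbb Q]$ and $H=\operatorname{Res}_{k/\mathbb Q}G$. This is a simply connected semisimple $\mathbb Q$-group with $H(\mathbb Q)=G(k)$. Let $Z$ be its centre and $m=|Z(\overline{\mathbb Q})|$. From now on, places are finite unless stated otherwise. The group $\mathcal G$ is the restricted product of the groups
$$H_p=H(\mathbb Q_p)=\prod_{v\mid p}G(k_v).$$
We regard $H_p$ and $G(k_v)$ as subgroups of $\mathcal G$, and write $x_p$ for the $p$-component of $x\in\mathcal G$.

Recall that if $K\le\widehat\Gamma$ is open, then $\Gamma\cap K$ has finite index in $\Gamma$ and has profinite completion $K$. We also use the following facts.

**(A) Strong approximation** [PlR, Theorem 7.12]. $G(k)$ is dense in $\mathcal G$. In particular, the closure of an arithmetic subgroup is compact and open.

**(B) Lie theory.** Every compact subgroup of $H_p$ has a torsion-free open pro-$p$ subgroup. The map $y\mapsto y^m$ is a local homeomorphism at $1$. A topological isomorphism between open subgroups of $H_p$ is analytic, and is determined near $1$ by its differential [Se, Part II, Chapters IV–V].

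As $H$ is simply connected, each automorphism of the Lie algebra of $H_p$ is the differential of a $\mathbb Q_p$-automorphism of $H$ [SGA3, XXIV, 7.3.1].

Neighbourhoods of $1$ in $H_p$ are Zariski dense in $H$ [PlR, §3.1]. Hence an element of $H_p$ that centralizes one lies in $Z(\mathbb Q_p)$.

**(C) Types.** The centre of $G$ is trivial exactly in types $G_2,F_4,E_8$. These Dynkin diagrams have no symmetries, so in these types $G\to\operatorname{Aut}(G)$ is an isomorphism of algebraic groups.

**(D) The congruence kernel** (used only for part (2)). Under the hypotheses of the theorem, an exceptional $G$ has trivial congruence kernel.

Here are precise references for (D). A finite congruence kernel is dual to the metaplectic kernel whenever the Margulis–Platonov conjecture holds, as it does in these types [PrR, Theorem 2(2) and §3.5]. The metaplectic kernel is trivial if $G(\mathbb R)$ is not topologically simply connected [PrR, Theorem 3]. The real forms of rank at least $2$ are $G_{2(2)}$, $F_{4(4)}$, $E_{8(8)}$ and $E_{8(-24)}$, and each has fundamental group of order $2$; see [Ad].

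## 3. Differentiating an isomorphism

**Lemma 1.** *Let $f:K\to K'$ be an isomorphism between compact open subgroups of $\mathcal G$. For each prime $p$ there is a $\mathbb Q_p$-automorphism $\alpha_p$ of $H$ such that*
$$f(x)_p\in\alpha_p(x_p)\,Z(\mathbb Q_p)\qquad\text{for all }x\in K.$$

*Proof.* Let $q\ne p$. The projection of $f(K\cap H_p)$ to $H_q$ is both virtually pro-$p$ and virtually pro-$q$, so it is finite. It is normalized by the projection of $K'$, because $K\cap H_p$ is normal in $K$. Being finite, it is then centralized by an open subgroup of $H_q$, so it lies in $Z(\mathbb Q_q)$.

It follows that $f(y^m)\in H_p$ for all $y\in K\cap H_p$. Thus $f$ maps a neighbourhood of $1$ in $H_p$ into $H_p$. The same holds for $f^{-1}$, so $f$ restricts to an isomorphism between open subgroups of $H_p$. By (B), this restriction agrees near $1$ with a $\mathbb Q_p$-automorphism $\alpha_p$ of $H$.

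Now fix $x\in K$. For all $y\in H_p$ near $1$,
$$f(x)_p\,\alpha_p(y)\,f(x)_p^{-1}=f(xyx^{-1})=\alpha_p(x_p)\,\alpha_p(y)\,\alpha_p(x_p)^{-1}.$$
So $\alpha_p(x_p)^{-1}f(x)_p$ centralizes a neighbourhood of $1$ in $H_p$, and therefore lies in $Z(\mathbb Q_p)$. ∎

**Lemma 2.** *Suppose in addition that $f$ maps a dense subgroup $\Delta\le K\cap H(\mathbb Q)$ of $K$ into $H(\mathbb Q)$. Then there is a $\mathbb Q$-automorphism $\alpha$ of $H$ such that*
$$f(x)\in\alpha(x)\,Z(\mathbb Q)\qquad\text{for all }x\in K,$$
*where $Z(\mathbb Q)$ is embedded diagonally in $\mathcal G$.*

*Proof.* Fix one prime $p$ and put $\alpha=\alpha_p$. For $\gamma\in\Delta$, Lemma 1 gives
$$\alpha(\gamma^m)=f(\gamma)^m\in H(\mathbb Q).$$
The closure of these elements $\gamma^m$ in $H_p$ contains a neighbourhood of $1$, so they are Zariski dense.

This forces $\alpha$ to be defined over $\mathbb Q$, by a standard argument (cf. [BT, 1.4]). Given $\phi\in\mathbb Q[H]$, write $\phi\circ\alpha=\phi_0+\sum_{i\ge1}b_i\phi_i$, where $\phi_i\in\mathbb Q[H]$ and $1,b_1,b_2,\ldots\in\mathbb Q_p$ are linearly independent over $\mathbb Q$. Each $\phi_i$ with $i\geq1$ vanishes at every $\gamma^m$, so it is zero.

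Thus, for $\gamma\in\Delta$, the element $\alpha(\gamma)^{-1}f(\gamma)$ is rational, and it is central by Lemma 1. The continuous map $x\mapsto\alpha(x)^{-1}f(x)$ therefore sends $\Delta$, and hence all of $K$, into the finite set $Z(\mathbb Q)$. ∎

## 4. Proof of (1)

Choose an open subgroup $W\le\widehat\Gamma$ that meets the finite congruence kernel trivially. By (A), it maps isomorphically onto a compact open subgroup of $\mathcal G$. Shrink $W$ so that this image is a product, and replace $\Gamma$ by $\Gamma\cap W$, the intersection being taken in $\widehat\Gamma$. Then
$$\widehat\Gamma=\overline\Gamma=\prod_vW_v,\qquad W_v=G(\mathcal O_v)\text{ for almost all }v.$$

### Step 1: exchangeable pairs

*There are infinitely many disjoint pairs $\{v,w\}$ of places, with open subgroups $A_u,B_u\le W_u$ for $u=v,w$, such that $A_u$ is torsion-free, $B_u$ is not, and*
$$B_v\times A_w\;\cong\;A_v\times B_w.\tag{$*$}$$

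Choose $t\ne1$ of finite order in $G(\bar k)$, central if possible. Choose a $\bar k$-isomorphism $\theta$ from $G$ to a split matrix group $G_0$ defined over $\mathbb Q$. Let $L\supseteq k$ be a number field over which $t$ and $\theta$ are defined.

Infinitely many primes $p$ split completely in $L$. Discard the finitely many that occur in the denominators of $t^{\pm1}$ or $\theta^{\pm1}$, or that lie below a place with $W_u\ne G(\mathcal O_u)$. For each remaining $p$ and each of the $d$ places $u\mid p$, there is a $k$-embedding $L\hookrightarrow k_u=\mathbb Q_p$. It gives
$$t\in W_u\cong G_0(\mathbb Z_p).$$

- If $d>1$, let $v,w$ be two places over one such prime $p$. Take $B_u=W_u$, and let $A_v,A_w$ be copies of the same torsion-free open subgroup of $G_0(\mathbb Z_p)$.
- If $d=1$, then $t$ is central by (C), since $G$ is not exceptional. Let $v,w$ be two such primes. Take any torsion-free open $A_u\le W_u$, and put $B_u=A_u\times\langle t\rangle$.

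In both cases $(*)$ holds by reordering the factors.

### Step 2: the subgroups

Fix $n\ge2$ of these pairs. Let $M$ be any of the $2^n$ sets consisting of one place from each pair. Define $K^M=\prod_uK^M_u$ by
$$K_u^M=\begin{cases}B_u&\text{if }u\in M,\\ A_u&\text{if }u\text{ is the partner of a place in }M,\\ W_u&\text{otherwise.}\end{cases}$$
The finite index subgroup $\Gamma_M=\Gamma\cap K^M$ has profinite completion $K^M$. By $(*)$, all these completions are isomorphic. On the other hand, the $2^n$ sets
$$T(M)=\{u: K^M_u\text{ is not torsion-free}\}$$
are distinct.

### Step 3: the count

A $\mathbb Q$-automorphism $\alpha$ of $H$ permutes the $d$ almost simple factors of $H_{\overline{\mathbb Q}}$, compatibly with the Galois action. The factors $G(k_u)$ of $H_p$ correspond to the orbits of $\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$ on these $d$ factors. So $\alpha$ induces a permutation $u\mapsto\alpha u$ of the set of all places, with $\alpha(G(k_u))=G(k_{\alpha u})$. It is determined by the permutation of the $d$ factors, so at most $d!$ permutations of the places arise.

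Suppose that $f:\Gamma_M\to\Gamma_{M'}$ is an isomorphism. Extend it to the completions $K^M\to K^{M'}$, and take $\alpha$ from Lemma 2. We claim that
$$T(M')=\alpha\,T(M).$$

Let $u\in T(M)$, and let $s\ne1$ be a torsion element of $K_u^M$. Then $f(s)=\alpha(s)z$ with $z\in Z(\mathbb Q)$. At every place other than $\alpha u$, the component of $f(s)$ is $z$. Since $n\geq 2$, the group $K^{M'}$ has a torsion-free factor at one of these places, so $z=1$.

Hence $f(s)=\alpha(s)$ is a nontrivial torsion element of $K^{M'}_{\alpha u}$, and $\alpha u\in T(M')$. The reverse inclusion follows in the same way from $f^{-1}(y)\in\alpha^{-1}(y)Z(\mathbb Q)$. This proves the claim.

Each isomorphism class therefore contains at most $d!$ of the groups $\Gamma_M$. So they fall into at least $2^n/d!$ classes, and $n$ is arbitrary. ∎

## 5. Proof of (2)

Here $H=G$ and $Z=1$. Let $\Gamma_1,\Gamma_2$ be arithmetic subgroups with isomorphic profinite completions, and put $K_i=\overline{\Gamma_i}$.

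By (D), both $\Gamma_i$ and the arithmetic group $G(\mathbb Q)\cap K_i$ have profinite completion $K_i$. A proper finite index subgroup is never dense in the profinite completion, so
$$\Gamma_i=G(\mathbb Q)\cap K_i.$$

Let $f:K_1\to K_2$ be an isomorphism. By Lemma 1 and (C), there are $g_p\in G(\mathbb Q_p)$ such that
$$f(x)_p=g_px_pg_p^{-1}\qquad\text{for all }x\in K_1\text{ and all }p.$$
Since $K_1$ and $K_2$ are compact and open, there is a finite set $P$ of primes with
$$K_i=\Lambda_i\times\prod_{p\notin P}G(\mathbb Z_p),\qquad \Lambda_i\le\prod_{p\in P}G(\mathbb Q_p).$$
Let $g\in\mathcal G$ have components $g_p$ for $p\in P$ and $1$ elsewhere. Projecting $f(K_1)=K_2$ to the primes in $P$ gives $g\Lambda_1g^{-1}=\Lambda_2$. Hence $gK_1g^{-1}=K_2$.

By (A), the open set $gK_1$ contains some $\gamma\in G(\mathbb Q)$. Then $\gamma K_1\gamma^{-1}=K_2$, and intersecting with $G(\mathbb Q)$ gives $\gamma\Gamma_1\gamma^{-1}=\Gamma_2$. ∎

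## 6. Two remarks

**The central factor in Lemma 2 is necessary.** For distinct odd primes $p,q$, let
$$\Gamma_{p,q}=\{\gamma\in \mathrm{SL}_4(\mathbb Z):\ \gamma\equiv\pm1 \bmod p,\ \ \gamma\equiv1\bmod q\}.$$
Let $\chi(\gamma)=\pm1$ be the sign of $\gamma$ modulo $p$. Then $\gamma\mapsto\chi(\gamma)\gamma$ is an isomorphism $\Gamma_{p,q}\to\Gamma_{q,p}$, although neither group contains $-1$. This is why Step 2 takes $n\ge2$.

The arXiv version of [WB] omits the central factor in its Theorem 2.1, and its introduction presents this pair as non-isomorphic. As §4 shows, the main theorem is unaffected.

**$S$-arithmetic groups.** The same argument gives the $S$-arithmetic form of (1), stated in [WB, Theorem 6.1]. Let $S$ be a finite set of places containing the archimedean ones. Assume that $\sum_{v\in S}\operatorname{rank}_{k_v}G\ge2$ and that the $S$-congruence kernel is finite. Omit the places of $S$ from $\mathcal G$ and from each $H_q$, and call a prime *good* if no place of $S$ lies over it.

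The proof of Lemma 1 is unchanged for good $p$. The proof of Lemma 2, run at a good prime, gives its conclusion after projection to the restricted product over all good primes. In §4, choose the pairs over good primes and restrict $T(M)$ to places over good primes. Step 3 then uses only these components.

## References

- [Ad] J. Adams, *Nonlinear covers of real groups*, Int. Math. Res. Not. 2004, no. 75, 4031–4047.
- [Ak] M. Aka, *Arithmetic groups with isomorphic finite quotients*, J. Algebra 352 (2012), 322–340.
- [BMS] H. Bass, J. Milnor and J.-P. Serre, *Solution of the congruence subgroup problem for $\mathrm{SL}_n$ $(n\ge3)$ and $\mathrm{Sp}_{2n}$ $(n\ge2)$*, Publ. Math. IHÉS 33 (1967), 59–137.
- [BT] A. Borel and J. Tits, *Homomorphismes "abstraits" de groupes algébriques simples*, Ann. of Math. 97 (1973), 499–571.
- [KK1] H. Kammeyer and S. Kionke, *Adelic superrigidity and profinitely solitary lattices*, Pacific J. Math. 313 (2021), 137–158.
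- [KK2] H. Kammeyer and S. Kionke, *On the profinite rigidity of lattices in higher rank Lie groups*, Math. Proc. Cambridge Philos. Soc. 174 (2023), 369–384.
- [PlR] V. Platonov and A. Rapinchuk, *Algebraic Groups and Number Theory*, Academic Press, 1994.
- [PrR] G. Prasad and A. Rapinchuk, *Developments on the congruence subgroup problem after the work of Bass, Milnor and Serre*, in *Collected Papers of John Milnor*, vol. V, Amer. Math. Soc., 2010; arXiv:0809.1622.
- [Ra] M. S. Raghunathan, *On the congruence subgroup problem*, Publ. Math. IHÉS 46 (1976), 107–161.
- [Se] J.-P. Serre, *Lie Algebras and Lie Groups*, Lecture Notes in Math. 1500, Springer, 1992.
- [SGA3] M. Demazure and A. Grothendieck, *Schémas en groupes III*, Lecture Notes in Math. 153, Springer, 1970.
- [WB] A. Y. Weiss Behar, *Profinite non-rigidity of arithmetic groups*, Groups Geom. Dyn. 20 (2026), 257–269; arXiv:2302.13266.
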